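\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dm}[2]{\langle #1\rangle_{#2}}
\newcommand{\dn}[1]{{\downarrow_{#1}}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\RCB}{\mathsf{RC}_{\beta}}
\newcommand{\RCBI}{\mathsf{RC_{BI}}}
\newcommand{\W}{\mathbf{W}_{\beta}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\RFN}{\text{-}\mathsf{RFN}}
\newcommand{\CA}{\text{-}\mathsf{CA}}
\newcommand{\DC}{\text{-}\mathsf{DC}}
\newcommand{\Con}{\mathrm{Con}}
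\newcommand{\val}{\mathrm{val}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Wk}{\mathrm{Wk}}

\title{A Reflection Calculus for Second-Order Arithmetic\\ and the Linearity of Consistency Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pakhomov and Lazar proved that the subtheories of Bar Induction denoted by the $\nabla$-free closed formulas of their calculus $\RCBI$ are pre-well-ordered by consistency strength. We extend this result to all of second-order arithmetic and remove the restriction on $\nabla$. Our calculus $\RCB$ has operators for syntactic, $\omega$-model and $\beta_k$-model reflection at every level of the analytical hierarchy, for the associated projections, and for taking $\Pi^1_n$ consequences. The union of the theories denoted by its closed formulas is second-order arithmetic with dependent choice. We show that these theories are pre-well-ordered by consistency strength, and that the closed fragment of $\RCB$ is arithmetically complete and decidable in polynomial time. The order type is exactly Buchholz's ordinal $\psi_0(\Omega_\omega)$.
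\end{abstract}

\section{Introduction}

Many of the standard subsystems of second-order arithmetic can be axiomatized by reflection principles. Reflection to $\omega$-models yields Bar Induction, $\mathsf{BI}$ \cite{Fri75}. Reflection to $\beta$-models yields $\Pi^1_1\CA_0$, and reflection to $\beta_k$-models yields the schemes of dependent choice \cite[Section VII.7]{Sim09}. This paper compares the theories that arise when such principles are nested and combined in arbitrary ways.

For first-order arithmetic, the corresponding comparison is part of Beklemishev's analysis of $\mathsf{PA}$ by provability algebras \cite{Bek04}. It can be carried out in the strictly positive reflection calculus \cite{Das12,Bek12}, also in the presence of conservativity operators \cite{Bek18}. Pakhomov and Lazar \cite{PL26} recently introduced a calculus $\RCBI$ for syntactic and $\omega$-model reflection over $\ACA$. Their main theorem states that its $\nabla$-free closed formulas, which denote subtheories of $\mathsf{BI}$, are pre-well-ordered by $\Pi^1_1$-reflection strength. They list the addition of $\beta$-model reflection among the directions for further work.

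We add $\beta_k$-model reflection for all $k$ at once. The formulas of our calculus $\RCB$ are given by
\[ A::=\top\mid p\mid \R_k\mid A\wedge A\mid \dm{i}{n}A\mid \nabla_nA\mid \dn{k}A\qquad(1\le i\le n,\ k\ge2). \]
To match the indexing of \cite{PL26}, we call a countable coded $\omega$-model of $\ACA$ a \emph{$2$-model}, and a countable coded $\beta_{k-2}$-model a \emph{$k$-model}. Each formula $A$ denotes a c.e.\ extension $A^*$ of $\ACA$. The constant $\top$ denotes $\ACA$, conjunction denotes union, and the other symbols add the following axioms to $\ACA$.
\begin{itemize}
\item $\dm{1}{n}A$, also written $\Diamond_nA$, adds the uniform reflection principle $\Pi^1_n\RFN(A^*)$.
\item $\dm{k}{n}A$, for $k\ge2$, adds the assertion that each true $\Sigma^1_n$ sentence with set parameters holds in a $k$-model of $A^*$ containing those parameters.
\item $\nabla_nA$ adds the $\Pi^1_n$ theorems of $A^*$.
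\item $\dn{k}A$ adds the sentences that $A^*$ proves to hold in all $k$-models.
\item $\R_k$ adds the full scheme of $k$-model reflection, that is, $\dm{k}{n}\top$ for all $n\ge k$.
\end{itemize}
The language of $\RCBI$ is the part with the operators $\dm{1}{n}$, $\dm{2}{n}$, $\nabla_1$ and $\dn{2}$. Let $\W$ be the set of all closed (variable-free) formulas of $\RCB$. By \cite{Fri75} and \cite[Sections VII.2, VII.6, VII.7, VIII.5]{Sim09}, its theories include the following:
\begin{itemize}
\item $\R_2$ denotes $\mathsf{BI}$;
\item $\dm{3}{3}\top$ denotes $\Pi^1_1\CA_0$, and $\dm{3}{3}\top\wedge\R_2$ denotes $\Pi^1_1\CA+\mathsf{BI}$;
\item $\dm{3}{4}\top\wedge\R_2$ denotes $\Delta^1_2\CA+\mathsf{BI}$;
\item $\dm{4}{4}\top$ denotes $\Pi^1_2\CA_0$;
\item for $k\ge1$, $\dm{k+1}{k+2}\top$ denotes $\Sigma^1_k\DC_0$ and $\dm{k+2}{k+2}\top$ denotes strong $\Sigma^1_k\DC_0$.
\end{itemize}

As in \cite{PL26}, we write $A<^1_1B$ if the sequent $B\vdash\Diamond_1A$ is derivable, and $A\equiv^1_1B$ if $\nabla_1A\dashv\vdash\nabla_1B$. Our main result is the following.

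\begin{theorem}\label{thm:lin}
For $A,B\in\W$, exactly one of $A<^1_1B$, $A\equiv^1_1B$ and $B<^1_1A$ holds, and $<^1_1$ well-orders $\W/{\equiv^1_1}$. Moreover:
\begin{enumerate}
\item $A<^1_1B$ iff $B^*\vdash\Con(A^*)$;
\item $A\equiv^1_1B$ iff $A^*$ and $B^*$ have the same $\Pi^1_1$ theorems, iff $\ACA$ proves that they are equiconsistent.
\end{enumerate}
The union of the theories $A^*$, for $A\in\W$, is $\Sigma^1_\infty\DC_0$, which contains full second-order arithmetic.
\end{theorem}

Allowing $\nabla$ requires a stronger calculus even below $\mathsf{BI}$: the ordering defined by $\RCBI$ is not linear on its closed formulas with $\nabla$ (Proposition \ref{prop:counter}). The next theorem shows that no closed sequent is missing from $\RCB$.

\begin{theorem}\label{thm:compl}
For $A,B\in\W$, the sequent $A\vdash B$ is derivable in $\RCB$ iff $A^*$ proves every theorem of $B^*$. This relation is decidable in polynomial time, with indices written in unary.
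\end{theorem}

Applied to the sequents $A\vdash\nabla_nB$, this also decides every question of $\Pi^1_n$-conservativity within the family. Finally, we compute the length of the hierarchy.

\begin{theorem}\label{thm:type}
The order type of $(\W/{\equiv^1_1},<^1_1)$ is $\psi_0(\Omega_\omega)$.
\end{theorem}

\subsection{On linearity and ordinal analysis}

Natural theories appear to be pre-well-ordered by consistency strength; see \cite{Wal21} for a survey. Pakhomov and Walsh \cite{PW21} proved that $\Pi^1_1$-reflection strength is well-founded on $\Pi^1_1$-sound theories, so the main difficulty is comparability. In \cite{PL26}, comparability is obtained from well-foundedness through an analysis of finite Kripke models, and it accompanies an ordinal analysis of $\mathsf{BI}$. Probst \cite{Pro17} had earlier analyzed theories of nested $\omega$-model reflection by cut elimination. For $\beta_k$-model reflection, conservation theorems were obtained by Aguilera, Suzuki and Yokoyama \cite{ASY24} and by Suzuki \cite{Suz26}. Reflection-based notations for impredicative ordinals were proposed by Fern\'andez-Duque \cite{FD16}.

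Our argument uses neither Kripke models nor reduction properties. We define a comparison relation $<_n$ for each level $n$ by recursion on formulas, and we show that each outcome of the recursion is witnessed by a derivation. The shape of the recursion, and the word ``section'', come from Takeuti's ordinal diagrams \cite{Tak57}. What is new is its interpretation by reflection principles, including the treatment of the infinitely axiomatized theories $\nabla_nA$ and $\dn{k}A$.

We do not obtain an ordinal analysis of second-order arithmetic. In fact, Theorem \ref{thm:type} shows that positions in this hierarchy cannot supply one, since $\psi_0(\Omega_\omega)$ is only the proof-theoretic ordinal of $\Pi^1_1\CA_0$. Thus linearity persists far beyond the point where the order type stops measuring proof-theoretic strength.

\section{A modal framework for reflection up to full second-order arithmetic}\label{sec:calc}

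We first present the calculus, then prove that it is sound, and finally compare it with $\RCBI$.

\subsection{The calculus $\RCB$}

The operators $\dm{i}{n}$ are called \emph{diamonds}. The operators $\dm{i}{n}$, $\nabla_n$ and $\dn{n+1}$ have \emph{level} $n$. We put $\R_1=\top$.

\begin{definition}
The calculus $\RCB$ has the axioms $A\vdash A$ and $A\vdash\top$, the usual left and right rules for conjunction, cut, and for each operator $\circ$ the rule leading from $A\vdash B$ to $\circ A\vdash\circ B$. It also has all well-formed instances of the following axioms, where $k\ge2$.
\begin{enumerate}[label=(A\arabic*)]
\item $\dm{i}{n}A\vdash\dm{j}{m}A$ and $\nabla_nA\vdash\nabla_mA$, for $j\le i$ and $m\le n$.
\item $A\vdash\nabla_nA$;\quad $\Diamond_nA\vdash\nabla_nA$;\quad $\dn{k}A\vdash\nabla_{k-1}A$.
\item $\nabla_n\nabla_nA\vdash\nabla_nA$;\quad $\nabla_n\dm{i}{n}A\vdash\dm{i}{n}A$;\quad $\Diamond_n\nabla_nA\vdash\Diamond_nA$;\quad $\dn{k}\nabla_{k-1}A\vdash\dn{k}A$.
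\item For $m<n$:
\begin{gather*}
\dm{i}{n}A\wedge\dm{j}{m}B\vdash\dm{i}{n}(A\wedge\dm{j}{m}B);\\
\nabla_nA\wedge\nabla_mB\vdash\nabla_n(A\wedge\nabla_mB);\qquad
\dn{n+1}A\wedge\nabla_mB\vdash\dn{n+1}(A\wedge\nabla_mB).
\end{gather*}
\item $\dm{k}{n}A\vdash\dm{k}{n}(A\wedge\dm{k-1}{m}A)$, where $m$ may exceed $n$.
\item $\dm{k}{n}A\wedge\Diamond_{k-1}B\vdash\dm{k}{n}(A\wedge\dn{k}B)$.
\item $\dm{k}{n}A\wedge B\vdash\nabla_n(A\wedge\dn{k}B)$.
\item $\dn{k}\top\vdash\dm{k-1}{n}\R_{k-1}$;\quad $\dn{k}\Diamond_{k-1}A\vdash\dm{k-1}{n}\dn{k}A$.
\item $\dn{k}\top\vdash\R_{k-1}$;\quad $\R_k\vdash\dm{k}{n}\top$;\quad $\R_k\wedge A\vdash\dn{k}A$.
\end{enumerate}
\end{definition}

The laws for $\nabla_n$ follow \cite{Bek18}, and (A6)--(A8) generalize Axioms 11 and 13--15 of \cite{PL26}. We use the structural rules and (A1)--(A3) freely. They yield, for example, $\dm{i}{n}\dm{j}{n}A\vdash\nabla_n\dm{j}{n}A\vdash\dm{j}{n}A$. It follows that every axiom of $\RCBI$ is derivable in $\RCB$.

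\subsection{Arithmetical soundness}

We first make the interpretation precise. A $2$-model is a countable coded $\omega$-model of $\ACA$ together with a full satisfaction class. For $k\ge3$, a $k$-model is a $2$-model $M$ such that every true $\Sigma^1_{k-2}$ sentence with parameters from $M$ holds in $M$. We put
\[ (\dn{k}A)^*=\{\varphi\mid A^*\vdash\val_k(\varphi)\}. \]
For $k\ge3$, the sentence $\val_k(\varphi)$ says that every $k$-model satisfies $\varphi$. The sentence $\val_2(\varphi)$ is $\forall M(\ACA^M\to\varphi^M)$, where the superscript denotes relativization to a coded $\omega$-model and no satisfaction class is required. This is the reading under which $\dn{2}\top$ denotes $\mathsf{ACA}$, as in \cite{PL26}. Variables denote arbitrary c.e.\ extensions of $\ACA$. We use the usual partial truth predicates; see \cite[Section 2]{PW23}.

The following standard facts are available in $\ACA$ for each $k\ge2$.
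\begin{enumerate}[label=(F\arabic*)]
\item Being a $k$-model is a $\Pi^1_{k-2}$ property (arithmetical if $k=2$). Hence $\val_k(\varphi)$ is $\Pi^1_{k-1}$, and $(\dm{i}{n}A)^*$ is axiomatized over $\ACA$ by one $\Pi^1_n$ sentence.
\item $\Pi^1_{k-2}$ sentences are absolute for $k$-models, and true $\Pi^1_{k-1}$ sentences hold in all $k$-models.
\item The set $(\dn{k}A)^*$ contains $\ACA$ and is deductively closed. If $\Pi^1_{k-1}\RFN(A^*)$ holds, then every $k$-model satisfies $(\dn{k}A)^*$.
\end{enumerate}
For the last assertion, apply reflection to the single $\Pi^1_{k-1}$ formula ``every $k$-model satisfies the sentence with code $z$''.

The next lemma is the familiar argument that $\beta$-models satisfy $\omega$-model reflection.

\begin{lemma}\label{lem:inner}
For each $k\ge2$ and each $A$, $\ACA$ proves that every $k$-model of $A^*$ satisfies $(\dm{k-1}{m}A)^*$ for all $m\ge k-1$. In particular, it proves that every $k$-model satisfies $\R_{k-1}^*$.
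\end{lemma}

\begin{proof}
Let $M$ be a $k$-model of $A^*$. It satisfies all theorems of $A^*$, including the Tarski biconditionals for the partial truth predicates. Since provability is absolute for $M$, this settles the case $k=2$.

Let $k\ge3$, and suppose that $\varphi(P)$ is a $\Sigma^1_m$ sentence true in $M$. Consider the statement that some $(k-1)$-model of $A^*$ contains $P$ and satisfies $\varphi(P)$. It is $\Sigma^1_{k-2}$ by (F1), with the code of $\varphi$ as a number parameter. It is true, being witnessed by $M$. Hence it holds in $M$.
\end{proof}

\begin{proposition}\label{prop:sound}
If $A\vdash B$ is derivable, then $\ACA$ proves that every theorem of $B^*$ is a theorem of $A^*$. If $A\in\W$, then $A^*$ is true.
\end{proposition}

\begin{proof}
The rules preserve provable inclusion. We check the axioms; each argument below gives an explicit transformation of proofs and can be formalized in $\ACA$. Axioms (A1)--(A3) follow from the definitions, (F1) and (F2).
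\begin{itemize}
\item (A4). A $\Pi^1_m$ sentence $\pi$ is $\Sigma^1_n$, so, if true, it can be conjoined to the sentence being reflected. This gives the first sequent. For the other two, let $\pi$ be a $\Pi^1_m$ theorem of $B^*$. If $A^*+\pi$ proves a $\Pi^1_n$ sentence $\varphi$, then $\pi\to\varphi$ is equivalent to a $\Pi^1_n$ theorem of $A^*$. If $A^*+\pi\vdash\val_{n+1}(\varphi)$, then $A^*\vdash\val_{n+1}(\pi\to\varphi)$, because $\pi$ is absolute for $(n+1)$-models.
\item (A5) follows from Lemma \ref{lem:inner}, and (A6) from (F3).
\item (A7). Suppose that $A^*+\psi\vdash\varphi$, where $\varphi$ is $\Pi^1_n$ and $B^*\vdash\val_k(\psi)$. Reason in $(\dm{k}{n}A\wedge B)^*$. If $\varphi$ were false, some $k$-model would satisfy $A^*+\neg\varphi$. That model also satisfies $\psi$, which is impossible.
\item (A8) for $k\ge3$. Every $k$-model satisfies $\R_{k-1}^*$, and under $\Pi^1_{k-1}\RFN(A^*)$ it satisfies $(\dn{k}A)^*$. Apply Lemma \ref{lem:inner} to these two theories.
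\item (A8) for $k=2$. The theory $(\dn{2}\top)^*$ contains full induction, which proves uniform reflection for the finitely axiomatized theory $\ACA$. For the second sequent, reason in $(\Diamond_1A)^*$, and let $\varphi$ be a $\Pi^1_n$ theorem of $(\dn{2}A)^*$. By (F3), $A^*\vdash\val_2(\mathrm{Tr}_{\Pi^1_n}(\ulcorner\varphi\urcorner))$. This is a numerical instance of a fixed $\Pi^1_1$ formula, so it is true. Thus every coded $\omega$-model of $\ACA$ satisfies $\Pi^1_n\RFN((\dn{2}A)^*)$.
\item (A9). The first sequent follows from Lemma \ref{lem:inner}, and the second holds by definition. For the third, $\R_k^*$ proves $\val_k(\varphi)\to\varphi$ for every $\varphi$.
\end{itemize}
The second claim follows by induction on $A$. Indeed, each set belongs to a countable elementary submodel of the standard model, and such a submodel is a $k$-model of every true theory, for every $k$.
\end{proof}

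\subsection{Comparison with $\RCBI$}

\begin{proposition}\label{prop:counter}
Let $C=\Diamond_2\Diamond_3\top$ and $D=\Diamond_3\top\wedge\nabla_1C$. In $\RCBI$, none of the sequents $C\vdash\Diamond_1D$, $D\vdash\Diamond_1C$ and $\nabla_1C\vdash\nabla_1D$ is derivable, although $C^*$ and $D^*$ have the same $\Pi^1_1$ theorems.
\end{proposition}

\begin{proof}
In $\RCB$ we have $D\vdash\nabla_1C$ and, by (A4), $C\vdash\nabla_2\Diamond_3\top\wedge\nabla_1C\vdash\nabla_1D$. So the two theories have the same $\Pi^1_1$ theorems. By G\"odel's second theorem, neither proves the consistency of the other. This excludes the first two sequents.

For the third, take the frame with points $r,a,b$ in which $\Diamond_1,\Diamond_2,\Diamond_3,\nabla_1$ are interpreted by
\begin{gather*}
Q_1=\{r,a,b\}\times\{a,b\},\qquad Q_2=\{(r,a),(r,b),(a,b),(b,b)\},\\
Q_3=\{(a,b)\},\qquad Q_\nabla=Q_1\cup\{(r,r)\},
\end{gather*}
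and all other operators by the empty relation. These relations are transitive, $Q_\nabla$ is reflexive, and $Q_3\subseteq Q_2\subseteq Q_1\subseteq Q_\nabla$. Both compositions of $Q_1$ with $Q_\nabla$ lie in $Q_1$. For $m<n$, $uQ_nv$ and $uQ_mw$ imply $vQ_mw$. The other frame conditions of \cite[Subsection 2.4]{PL26} hold vacuously, so the frame validates $\RCBI$. Now $\Diamond_3\top$ holds only at $a$, and $C$ holds only at $r$, which is not accessible from $a$. Hence $D$ holds nowhere, while $\nabla_1C$ holds at $r$.
\end{proof}

On the $\nabla$-free closed formulas of $\RCBI$, the two calculi define the same ordering. This follows from \cite[Theorem 1.1]{PL26} and the fact that the three alternatives of Theorem \ref{thm:lin} are exclusive.

\section{Sections and the comparison relations}\label{sec:comp}

From now on all formulas are closed. We compare \emph{pairs} $x=(i,A)$, where $i\ge1$ is called the \emph{index} of $x$. For $i\ge2$, one may think of $x$ as the class of $i$-models of $A^*$. We identify $A$ with $(1,A)$. For $n\ge i$ we write $d_n(x)=\dm{i}{n}A$.

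\subsection{The relations $<_n$}

\begin{definition}
Let $x=(i,A)$. An \emph{$n$-section} of $x$ is an occurrence in $A$ of a subformula $\circ C$, where $\circ$ has level $n$, that is not in the scope of an operator of level less than $n$. We treat it as the pair $(j,C)$ if $\circ$ is $\dm{j}{n}$, and as $(1,C)$ otherwise. The section is \emph{weak} if $i=1$, $\circ$ is not a diamond, and the occurrence is not in the scope of a diamond. Otherwise it is \emph{strict}.

The \emph{proper atoms} of $x$ are $\R_1$ and those top-level conjuncts of $A$ that have the form $\R_k$ or $\dn{k}C$. If $i\ge2$, then $x$ has one further atom, the symbol $\infty_i$.
\end{definition}

\begin{definition}\label{def:order}
We define $x<_ny$ for pairs $x=(i,A)$ and $y=(j,B)$ with $i,j\le n\le\infty$. The recursion is on the total length of $A$ and $B$ and, for fixed pairs, downward on $n$. Throughout, for pairs and for atoms, $v\le u$ abbreviates ``not $u<v$''.

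Atoms of different kinds are compared by their positions in the list
\begin{equation}\label{eq:chain}
\R_1<\dn{2}(\cdot)<\infty_2<\R_2<\dn{3}(\cdot)<\infty_3<\R_3<\cdots.
\end{equation}
Within one kind, the only strict comparisons are given by $\dn{k}C<\dn{k}D$ iff $C<_{k-1}D$.

For finite $n$, we put $x<_ny$ iff one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $x<_nq$ for some weak $n$-section $q$ of $y$, or $x\le_nq$ for some strict $n$-section $q$ of $y$;
\item $p<_ny$ for every $n$-section $p$ of $x$, and $x<_{n+1}y$.
\end{enumerate}
The downward recursion starts by letting $x<_ny$ mean $x<_\infty y$ when $n$ exceeds the levels of all sections of $x$ and $y$; this agrees with (a) and (b). We put $x<_\infty y$ iff one of the following holds:
\begin{enumerate}[resume,label=(\alph*)]
\item some atom $b$ of $y$ satisfies $a<b$ for all atoms $a$ of $x$;
\item $i<j$, and for each atom $a$ of $x$ there is an atom $b$ of $y$ with $a\le b$.
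\end{enumerate}
\end{definition}

Negating (a) and (b), we see that $y\le_nx$ iff both of the following hold:
\begin{enumerate}[label=(\alph*$'$)]
\item $q\le_nx$ for all weak, and $q<_nx$ for all strict, $n$-sections $q$ of $y$;
\item $y\le_np$ for some $n$-section $p$ of $x$, or $y\le_{n+1}x$.
\end{enumerate}
We do not assume any order-theoretic property of these relations until Corollary \ref{cor:pre}.

\subsection{Syntactic properties}

A \emph{context} is a finite set $\Gamma$ of formulas, each beginning with a diamond or with some $\nabla_m$. The level of a member is the level of its first operator. We identify $\Gamma$ with its conjunction, and write $\Gamma_{<n}$ for the conjunction of its members of level less than $n$. Empty conjunctions are $\top$. A member $F$ of level $m$ satisfies $F\dashv\vdash\nabla_mF$, so (A4) gives
\begin{equation}\label{eq:abs}
\circ A\wedge\Gamma_{<n}\vdash\circ(A\wedge\Gamma_{<n})
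\end{equation}
when $\circ$ is $\nabla_n$ or $\dn{n+1}$. If $\Gamma$ consists of diamond formulas, then \eqref{eq:abs} also holds when $\circ$ is $\dm{i}{n}$.

Two contexts are attached to a pair $x$. The context $\Gamma(x)$ contains, for all $n$, the formula $d_n(p)$ for each strict $n$-section $p$ of $x$, and $\nabla_nC$ for each weak $n$-section $(1,C)$. The context $\Gamma^+(x)$ contains $d_n(p)$ for every $n$-section $p$. Thus $\Gamma^+(x)_{<n}\vdash\Gamma(x)_{<n}$, and the two contexts coincide if $x$ has index at least $2$.

\begin{lemma}\label{lem:sec}
\begin{enumerate}
\item $A\vdash\Gamma(A)$, and $\Diamond_NA\vdash\Gamma^+(A)$ if $N$ bounds the levels in $A$.
\item Let $p$ be an $n$-section of $x$ and let $m\le n$. Every $m$-section of $p$ is an $m$-section of $x$. Moreover $\Gamma(x)_{<m}\vdash\Gamma(p)_{<m}$ and $\Gamma^+(x)_{<m}\vdash\Gamma^+(p)_{<m}$. If $p$ is strict, then $\Gamma(x)_{<m}\vdash\Gamma^+(p)_{<m}$.
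\end{enumerate}
\end{lemma}

\begin{proof}
1. Consider an $n$-section $\circ C$, and move outward through the formulas containing it. The formula $\circ C$ derives $\nabla_nC$, or is itself a diamond formula of level $n$. Each operator $\circ'$ that we pass has level at least $n$, so $\circ'F\vdash\nabla_nF\vdash F$ for every context formula $F$ of level $n$. If $\circ'$ is a diamond, then also $\circ'\nabla_nC\vdash\Diamond_nC$. Both claims follow.

2. The operator of $p$ and all operators above it have level at least $n$, which gives the first assertion. If an $m$-section of $p$ is strict in $p$, or if $p$ is strict in $x$, then that section is strict in $x$. The sequents follow.
\end{proof}

Fix $N$ greater than every numerical index in the pairs under consideration. For $y=(j,B)$, a context $\Gamma$ and $j\le n\le N$, define
\[ y[\Gamma]_n=\begin{cases}
B\wedge\Gamma_{<n}&\text{if }j=1,\\
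B\wedge\dm{j-1}{N}B\wedge\dn{j}\Gamma_{<j}\wedge\Gamma_{<n}&\text{if }j\ge2.
\end{cases} \]
This formula collects what we shall use about a $j$-model of $B^*$ when $\Gamma_{<n}$ holds both inside and outside the model. It is monotone in $\Gamma_{<j}$ and $\Gamma_{<n}$, and for $n<N$ the formula $y[\Gamma]_{n+1}$ only adds the members of $\Gamma$ of level $n$. By Lemma \ref{lem:sec}(1),
\begin{equation}\label{eq:own}
y[\Gamma]_n\vdash\Gamma(y).
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $y=(j,B)$ and $j\le n\le N$.
\begin{enumerate}
\item If $\Gamma$ consists of diamond formulas, then $d_n(y)\wedge\Gamma_{<n}\vdash\dm{j}{n}(y[\Gamma]_n)$.
\item Let $q$ be an $n$-section of $y$, and let $F$ be a context formula of level $n$. For any context $\Gamma$, if $q[\Gamma]_n\vdash F$, then $y[\Gamma]_n\vdash F$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For $j=1$ this is \eqref{eq:abs}. For $j\ge2$, (A5) and \eqref{eq:abs} give $\dm{j}{n}(B\wedge\dm{j-1}{N}B\wedge\Gamma_{<n})$. This formula derives $\Diamond_{j-1}\Gamma_{<j}$, so (A6) supplies the remaining conjunct.

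2. Let $q=(h,C)$. If $h=1$, then $y[\Gamma]_n\vdash\nabla_nC$ by \eqref{eq:own}. If $h\ge2$, then $y[\Gamma]_n\vdash\dm{h}{n}C\wedge\Gamma_{<h}$, and (A5) and (A7) give $\nabla_n(C\wedge\dm{h-1}{N}C\wedge\dn{h}\Gamma_{<h})$. In both cases \eqref{eq:abs} yields $y[\Gamma]_n\vdash\nabla_n(q[\Gamma]_n)\vdash\nabla_nF\vdash F$.
\end{proof}

We can now state the derivability assertions that correspond to strict and weak comparison.

\begin{definition}
Let $x=(i,A)$, $y=(j,B)$ and $i,j\le n\le N$.
\begin{itemize}
\item $\St_n(x,y)$ means that $y[\Gamma^+(x)]_n\vdash d_n(x)$.
\item For $j=1$, $\Wk_n(y,x)$ means that $x[\Gamma(y)]_n\vdash\nabla_nB$.
\item For $j\ge2$, $\Wk_n(y,x)$ means that either $\St_n(y,x)$, or $i=j$ and $x[\Gamma(y)]_n\vdash B$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:diam}
If $\St_n(x,y)$, then $d_n(y)\wedge\Gamma^+(x)_{<n}\vdash\Diamond_nd_n(x)$. If $\Wk_n(y,x)$, then $d_n(x)\wedge\Gamma^+(y)_{<n}\vdash d_n(y)$.
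\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:transfer}(1). For the second, the same lemma gives $\dm{i}{n}(x[\Gamma^+(y)]_n)$. According to the three alternatives in the definition of $\Wk_n$, we obtain $\Diamond_n\nabla_nB$, $\dm{i}{n}d_n(y)$ or $\dm{j}{n}B$. Each of these derives $d_n(y)$.
\end{proof}

\section{Linearity of $\RCB$ formulas}\label{sec:lin}

Theorems \ref{thm:lin} and \ref{thm:compl} both rest on the following proposition.

\begin{proposition}\label{prop:main}
Let $x=(i,A)$, $y=(j,B)$ and $i,j\le n\le N$.
\begin{enumerate}
\item If $x<_ny$, then $\St_n(x,y)$.
\item If $y\le_nx$, then $\Wk_n(y,x)$. If moreover $n=N$, then $x[\Gamma(y)]_N\vdash B$.
\end{enumerate}
\end{proposition}

\begin{proof}
We keep $N$ fixed and use induction on the total length of $A$ and $B$, with a side induction on $N-n$.

\medskip\noindent\textbf{Case 1: $n<N$, part 1.} Put $\Gamma=\Gamma^+(x)$.
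\begin{itemize}
\item Suppose that $x<_nq$ for a weak $n$-section $q$ of $y$. The induction hypothesis gives $q[\Gamma]_n\vdash d_n(x)$, and Lemma \ref{lem:transfer}(2) gives $\St_n(x,y)$.
\item Suppose that $x\le_nq$ for a strict $n$-section $q$ of $y$. The induction hypothesis and Lemma \ref{lem:diam} give $d_n(q)\wedge\Gamma_{<n}\vdash d_n(x)$. By \eqref{eq:own}, $y[\Gamma]_n\vdash d_n(q)$, so $\St_n(x,y)$.
\item Suppose that (b) holds. For each $n$-section $p$ of $x$ we have $\St_n(p,y)$, so $y[\Gamma]_n\vdash d_n(p)$ by Lemma \ref{lem:sec}(2). Hence $y[\Gamma]_n\vdash y[\Gamma]_{n+1}$. The side induction hypothesis gives $y[\Gamma]_{n+1}\vdash d_{n+1}(x)\vdash d_n(x)$.
\end{itemize}

\noindent\textbf{Case 2: $n<N$, part 2.} Put $\Gamma=\Gamma(y)$. We distinguish the two alternatives in (b$'$).
\begin{itemize}
\item Suppose that $y\le_np$ for an $n$-section $p$ of $x$, so that $\Wk_n(y,p)$. If $j=1$, Lemma \ref{lem:transfer}(2) with $F=\nabla_nB$ gives $\Wk_n(y,x)$. If $j\ge2$ and $\St_n(y,p)$, the same lemma with $F=d_n(y)$ gives $\St_n(y,x)$. Otherwise $p$ has index $j\ge2$ and is therefore strict. Then $x[\Gamma]_n\vdash d_n(p)$ by \eqref{eq:own}, and Lemma \ref{lem:diam} gives $\St_n(y,x)$.
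\item Suppose that $y\le_{n+1}x$. By (a$'$), the induction hypothesis and Lemma \ref{lem:sec}(2), the formula $x[\Gamma]_n$ derives $\nabla_nC$ for each weak $n$-section $(1,C)$ of $y$, and $d_n(q)$ for each strict $n$-section $q$. Hence $x[\Gamma]_n\vdash x[\Gamma]_{n+1}$. Each alternative of $\Wk_{n+1}(y,x)$ now implies the corresponding alternative of $\Wk_n(y,x)$.
\end{itemize}

\noindent\textbf{Case 3: $n=N$.} Here $<_N$ is $<_\infty$. Given a context $\Gamma$, we read $\infty_k$ inside sequents as the formula $\dn{k}\Gamma_{<k}$. If all members of $\Gamma$ have level less than $N$, then $y[\Gamma]_N$ derives $\Gamma$ and every atom of $y$. Also, $\Gamma(x)$ and the proper atoms of $x$ together derive $A$.

Let $\Gamma$ be $\Gamma(x)$ or $\Gamma^+(x)$, and let $a$ be a proper atom of $x$. Let $b$ be an atom of $x$ or $y$, or any $\R_k$ or $\infty_k$. We claim:
\begin{enumerate}[label=(\roman*)]
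\item If $a\le b$, then $b\wedge\Gamma\vdash a$.
\item If $\Gamma=\Gamma^+(x)$, $a=\dn{k}C<b$, and $b$ is $\dn{k}D$ or $\infty_k$, then $b\wedge\Gamma\vdash\dn{k}\Diamond_{k-1}C$. (When $b$ is an atom of $x$, we assume $b\ne a$.)
\end{enumerate}
If $a=\dn{k}C$, then $C$ is a $(k-1)$-section of $x$. Hence $\Gamma_{<k}\vdash\nabla_{k-1}C$, and $\Gamma_{<k}\vdash\Diamond_{k-1}C$ if $\Gamma=\Gamma^+(x)$. This proves both claims for such $a$ and $b=\infty_k$. By (A9) we have $\R_k\wedge\Gamma\vdash\infty_k$ and $\dn{k}E\vdash\R_{k-1}$ for every $E$. Descending along \eqref{eq:chain}, we obtain (i) whenever $a$ and $b$ are of different kinds. The case $a=b$ is trivial.

It remains to treat distinct atoms $a=\dn{k}C$ and $b=\dn{k}D$. They occur disjointly, so the induction hypothesis applies to $C$ and $D$. Together with Lemma \ref{lem:sec}(2), it gives $D\wedge\Gamma_{<k-1}\vdash\nabla_{k-1}C$ in (i), and $D\wedge\Gamma_{<k-1}\vdash\Diamond_{k-1}C$ in (ii). Applying $\dn{k}$ and using \eqref{eq:abs} and (A3) proves the claims.

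\medskip\noindent\emph{Part 1.} Suppose that $x<_\infty y$, and put $\Gamma=\Gamma^+(x)$. By (i) and (ii), of any two proper atoms of $x$, one derives the other in the presence of $\Gamma$. So there is a proper atom $a$ of $x$ with $a\wedge\Gamma\vdash A$. By \eqref{eq:abs}, it suffices to show that $y[\Gamma]_N\vdash\dm{i}{N}a$.

First suppose that $i<j$ and that $a\le b$ for a proper atom $b$ of $y$. Then $B\wedge\Gamma\vdash a$ by (i), and
\[ y[\Gamma]_N\vdash\dm{j-1}{N}B\wedge\Gamma\vdash\dm{j-1}{N}(B\wedge\Gamma)\vdash\dm{i}{N}a. \]
Otherwise $y$ has an atom $b$ such that $a<b$ and, if $i\ge2$, also $\infty_i<b$. This is immediate under (c), and under (d) we can take $b=\infty_j$. There are three possibilities.
\begin{itemize}
\item $b=\R_k$. Then $k\ge2$, $i\le k$ and $a\le\infty_k$. By (A9), Lemma \ref{lem:transfer}(1) for the pair $(k,\top)$, and (i),
\[ b\wedge\Gamma\vdash\dm{k}{N}\top\wedge\Gamma\vdash\dm{k}{N}(\infty_k\wedge\Gamma)\vdash\dm{i}{N}a. \]
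\item $b$ is $\dn{k}D$ or $\infty_k$, and $a=\dn{k}C$. Then $i\le k-1$. By (ii) and (A8),
\[ b\wedge\Gamma\vdash\dn{k}\Diamond_{k-1}C\vdash\dm{k-1}{N}a\vdash\dm{i}{N}a. \]
\item $b$ is $\dn{k}D$ or $\infty_k$, and $a\le\R_{k-1}$. Again $i\le k-1$. By (A8), \eqref{eq:abs} and (i),
\[ b\wedge\Gamma\vdash\dm{k-1}{N}(\R_{k-1}\wedge\Gamma)\vdash\dm{i}{N}a. \]
\end{itemize}

\noindent\emph{Part 2.} Suppose that $y\le_\infty x$. The failure of (c) says that each atom $b$ of $y$ satisfies $b\le a$ for some atom $a$ of $x$. Claim (i), with $x$ and $y$ exchanged, gives $x[\Gamma(y)]_N\vdash B$. This proves $\Wk_N(y,x)$ if $j=1$ or $j=i$.

If $2\le j<i$, then $y<_\infty x$ by (d). If $j>i$, the failure of (d) for $x<_\infty y$ provides an atom of $x$ that is greater than all atoms of $y$, so $y<_\infty x$ by (c). In both cases Part 1, with $x$ and $y$ exchanged, gives $\St_N(y,x)$.
\end{proof}

\begin{corollary}\label{cor:pre}
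Let $x,y$ be pairs of index at most $n$. Then $y\le_nx$ iff $d_n(x)^*+\pi\vdash d_n(y)^*$ for some true $\Sigma^1_n$ sentence $\pi$. The relation $\le_n$ is a total pre-order with strict part $<_n$.
\end{corollary}

\begin{proof}
A conjunction of closed diamond formulas of level less than $n$ is axiomatized over $\ACA$ by a true $\Sigma^1_n$ sentence. So the direct implication follows from Proposition \ref{prop:main} and Lemma \ref{lem:diam}.

If $x<_ny$, the same results give $d_n(y)^*+\pi'\vdash\Pi^1_n\RFN(d_n(x)^*)$ for a true $\Sigma^1_n$ sentence $\pi'$. If also $d_n(x)^*+\pi\vdash d_n(y)^*$, then the true theory $d_n(x)^*+\pi+\pi'$ proves its own consistency, which is impossible. This proves the equivalence, and hence reflexivity and transitivity. Finally, $\Diamond_nd_n(x)\vdash d_n(x)$, so $x<_ny$ implies $x\le_ny$. This gives totality.
\end{proof}

It follows that atoms are totally pre-ordered, and that $<_\infty$ compares pairs first by their largest atoms and then by their indices.

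\begin{theorem}[Theorem \ref{thm:compl}]\label{thm:compl2}
For $A,B\in\W$ the following are equivalent, and are decidable in polynomial time:
\begin{enumerate}
\item $A\vdash B$ is derivable;
\item $A^*$ proves every theorem of $B^*$;
\item $B\le_nA$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Soundness gives $1\Rightarrow2$. Assume 2. If $A<_nB$, then Proposition \ref{prop:main} gives $B^*+\pi\vdash\Pi^1_n\RFN(A^*)$ for a true $\Sigma^1_n$ sentence $\pi$. Then $A^*+\pi$ proves its own consistency, a contradiction. So 3 holds.

Assume 3 and put $\Gamma=\Gamma(B)$. We show $A\vdash\Gamma_{<n}$ by induction on $n\le N$; the case $n=1$ is trivial. If $A\vdash\Gamma_{<n}$, then $\Wk_n(B,A)$ gives $A\vdash\nabla_nB$. For every $F\in\Gamma$ of level $n$ we have $\nabla_nB\vdash\nabla_nF\vdash F$ by Lemma \ref{lem:sec}(1). Thus $A\vdash\Gamma_{<n+1}$. At level $N$, the last assertion of Proposition \ref{prop:main} gives $A\vdash B$.

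To test 3, it suffices to consider $n\le N$. The recursion of Definition \ref{def:order} visits only $A$, $B$ and pairs determined by their subformula occurrences. There are polynomially many comparisons between these pairs at levels up to $N$, and we can tabulate them.
\end{proof}

The \emph{rank} of a pair is the largest among its index and the numbers $j$ such that some $\dm{j}{n}$, $\dn{j}$ or $\R_j$ occurs in it.

\begin{lemma}\label{lem:cofinal}
Let $l\ge2$. If $A$ has rank less than $l$, then $A<_1\R_l$ and $\R_l\vdash A$. If $A$ has rank greater than $l$, then $A\vdash\nabla_1\R_l$.
\end{lemma}

\begin{proof}
Every pair of rank less than $l$ is below $\R_l$ at every level where it can be compared. This follows from (b) and (c), by induction on length and downward on the level. Theorem \ref{thm:compl2} then gives $\R_l\vdash A$.

For the second claim, note that $A\vdash\nabla_1B$ for every subformula $B$ of $A$. Let $j>l$. By (A9), both $\R_j$ and $\dn{j}C$ derive $\R_l$. By (A7), $\dm{j}{n}C\vdash\nabla_1\dn{j}\top\vdash\nabla_1\R_l$.
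\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
At level $1$ the contexts contribute nothing, and Proposition \ref{prop:main} reads
\[ A<_1B\ \Longrightarrow\ B\vdash\Diamond_1A,\qquad\qquad B\le_1A\ \Longrightarrow\ A\vdash\nabla_1B. \]
So if neither $A<_1B$ nor $B<_1A$ holds, then $A\equiv^1_1B$.

If $A<_1B$, then $A<^1_1B$, which implies $B^*\vdash\Con(A^*)$. If $B\le_1A$, soundness gives $\ACA\vdash\Con(A^*)\to\Con(B^*)$, so $B^*\nvdash\Con(A^*)$ by G\"odel's second theorem. Hence $<_1$ and $<^1_1$ coincide, and item 1 holds.

If $A\equiv^1_1B$, then $A^*$ and $B^*$ have the same $\Pi^1_1$ theorems, provably in $\ACA$, and so are provably equiconsistent. If $A<^1_1B$, then $\Con(A^*)$ is a $\Pi^1_1$ theorem of $B^*$ but not of $A^*$, and $\ACA$ cannot prove $\Con(A^*)\to\Con(B^*)$. This gives item 2. With Corollary \ref{cor:pre}, it also shows that the three alternatives are exclusive and that $<^1_1$ linearly orders the quotient.

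By \cite[Theorem 3.2]{PW21}, there is no infinite sequence of $\Pi^1_1$-sound c.e.\ extensions of $\ACA$ each of which proves $\Pi^1_1$-reflection for the next. So $<^1_1$ is well-founded. (Proposition \ref{prop:upper} gives an independent proof.)

By Lemma \ref{lem:cofinal}, the union of our theories is the union of the $\R_l^*$, hence of the theories $(\dm{k+1}{k+2}\top)^*$. These are the theories $\Sigma^1_k\DC_0$, by \cite[Theorems VII.7.6 and VIII.5.12]{Sim09}.
\end{proof}

\begin{remark}
The base theory can be replaced by any true finitely axiomatized extension $T_0$ of $\ACA$. One lets $\top$ denote $T_0$, adds $T_0$ to every theory, and requires all models to satisfy $T_0$. The proof of Proposition \ref{prop:sound} is unchanged. Hence the same comparison relation describes the resulting family of extensions of $T_0$.
\end{remark}

\section{An ordinal notation system for $\psi_0(\Omega_\omega)$}\label{sec:ord}

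We now prove Theorem \ref{thm:type} by establishing matching lower and upper bounds.

\subsection{The lower bound}

We recall the notation system $OT$ of Buchholz \cite[Section 2]{Buc86}, using finite indices only. Its terms are finite sums of \emph{principal} terms $D_va$, with $0$ as the empty sum. Sums are compared lexicographically, and $D_ua<D_vb$ iff $u<v$, or $u=v$ and $a<b$. The set $G_ua$ is the union of the sets $\{c\}\cup G_uc$ over the summands $D_vc$ of $a$ with $v\ge u$. A term belongs to $OT$ if all its sums are weakly decreasing and each subterm $D_vc$ satisfies $G_vc<c$, meaning that all members of $G_vc$ are below $c$.

The terms of $OT$ below $D_0D_{l+1}0$ use only $D_0,\dots,D_l$ and have order type $\psi_0(\Omega_{l+1})$. As this ordinal is an $\varepsilon$-number, the principal terms among them have the same order type. The supremum over $l$ is $\psi_0(\Omega_\omega)$.

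Fix $l$ and put $L=l+2$. For terms of $OT$ that use only $D_0,\dots,D_l$, define
\[ f(0)=\top,\qquad f(a+D_vc)=\dn{v+2}f(c)\wedge\Diamond_Lf(a). \]
The $L$-sections of $f(a)$ are the formulas $f(a')$ for the proper initial subsums $a'$ of $a$, and they are strict. For $v\le l$, every $(v+1)$-section of $f(a)$ has the form $f(c)$ with $c\in G_va$.

\begin{lemma}\label{lem:lower}
If $a<b$, then $f(a)<_Lf(b)$. If moreover $u\le l$ and $G_ua<b$, then $f(a)<_{u+1}f(b)$.
\end{lemma}

\begin{proof}
We use induction on the total length of $a$ and $b$. Write $b=b'+D_vd$. If $a\le b'$, then $f(a)\le_Lf(b')$, and clause (a) gives $f(a)<_Lf(b)$.

Otherwise $a$ is $b'$ followed by summands smaller than $D_vd$. Let $D_wc$ be the last of them. Either $w<v$, or $w=v$ and $G_vc<c<d$. In the latter case $f(c)<_{v+1}f(d)$ by the induction hypothesis. In both cases $\dn{w+2}f(c)<\dn{v+2}f(d)$, so $f(a)<_\infty f(b)$. All $L$-sections of $f(a)$ are $<_Lf(b)$ by the induction hypothesis. So clause (b) gives $f(a)<_Lf(b)$.

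Now assume $G_ua<b$. We show $f(a)<_{t+1}f(b)$ successively for $t=l,l-1,\dots,u$. A $(t+1)$-section of $f(a)$ is $f(c)$ for some $c\in G_ta\subseteq G_ua$. Then $c<b$, and $G_tc\subseteq G_ta<b$. Hence $f(c)<_{t+1}f(b)$ by the induction hypothesis. Clause (b) now takes us from level $t+2$ to level $t+1$.
\end{proof}

If $D_0a<D_0b$ in $OT$, then $G_0a<a<b$. So $D_0a\mapsto f(a)$ is strictly increasing into $(\W,<_1)$. Therefore the order type of $\W/{\equiv^1_1}$ is at least $\psi_0(\Omega_{l+1})$ for every $l$.

\subsection{The upper bound}

We use two known results. First, every primitive recursive well-ordering whose well-foundedness is provable in $\Pi^1_1\CA_0$ has order type below $\psi_0(\Omega_\omega)$, the proof-theoretic ordinal of this theory. This remains so after adding a true $\Pi^0_1$ axiom; see \cite{BFPS81,Buc86,Rat99}. Second, $\ACA^+$, and hence $\Pi^1_1\CA_0$, proves that the notation system $\varepsilon_H$ is well-ordered whenever $H$ is \cite{MM11}.

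Let $\theta$ be the true $\Pi^0_1$ sentence stating that each $\le_n$ is a total pre-order. The following argument combines an accessibility proof of the kind used for ordinal diagrams with an ordinal assignment of the kind used for reflection calculi \cite{Bek18}. The assignment is needed because formulas of bounded rank contain operators of unbounded level.

\begin{proposition}\label{prop:upper}
For each $l\ge2$, the theory $\Pi^1_1\CA_0+\theta$ proves that $<_1$ is well-founded on the formulas of rank at most $l$.
\end{proposition}

\begin{proof}
We reason in $\Pi^1_1\CA_0+\theta$, and consider only pairs of rank at most $l$. For $n=1,\dots,l$, define $\mathcal M_n$ and $\mathcal A_n$ in turn:
\begin{itemize}
\item $\mathcal M_n$ consists of the pairs of index at most $n$ whose $m$-sections belong to $\mathcal A_m$ for all $m<n$;
\item $\mathcal A_n$ is the well-founded part of $(\mathcal M_n,<_n)$.
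\end{itemize}
These sets exist by finitely many applications of $\Pi^1_1$ comprehension. By Lemma \ref{lem:sec}(2), $\mathcal M_n$ is closed under taking $n$-sections, and $\mathcal M_l$ is closed under taking $n$-sections for every $n\ge l$.

\medskip\noindent\textbf{Step 1: $<_l$ is well-founded on $\mathcal M_l$.} If $\dn{k}C$ is an atom of a member of $\mathcal M_l$, then $k\le l$ and $C\in\mathcal A_{k-1}$. Hence $<_\infty$ is well-founded on $\mathcal M_l$. Let $H$ be the quotient well-order, and let $h(x)\in H$ be the class of $x$.

For $x\in\mathcal M_l$ and $n\ge l$ we define $o_n(x)\in\varepsilon_H$. If $n$ exceeds the levels of all sections of $x$, put $o_n(x)=\varepsilon_{h(x)}$. Otherwise let $o_n(x)$ be the least positive multiple of $\omega^{o_{n+1}(x)}$ that is greater than $o_n(p)$ for each strict $n$-section $p$ of $x$, and at least $o_n(p)$ for each weak one. Since $\omega^{\varepsilon_{h(x)}}=\varepsilon_{h(x)}$, the second description is valid for all $n\ge l$.

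We show, along the recursion of Definition \ref{def:order}, that
\[ x<_ny\ \Longrightarrow\ o_n(x)<o_n(y),\qquad\qquad y\le_nx\ \Longrightarrow\ o_n(y)\le o_n(x). \]
For large $n$ this holds by the choice of $h$. Clause (a) and the first alternative of (b$'$) follow at once from the induction hypothesis.

Under (b), let $\mu$ be the maximum of $0$ and the values $o_n(p)$ for the $n$-sections $p$ of $x$. Then $\mu<o_n(y)$, and
\[ o_n(x)\le\mu+\omega^{o_{n+1}(x)}<\mu+\omega^{o_{n+1}(y)}\le o_n(y). \]
Finally, suppose that (a$'$) holds and $y\le_{n+1}x$. Then $o_n(x)$ is a positive multiple of $\omega^{o_{n+1}(y)}$ that meets the conditions imposed by the $n$-sections of $y$. So $o_n(y)\le o_n(x)$. Since $\varepsilon_H$ is well-ordered, Step 1 follows.

\medskip\noindent\textbf{Step 2: if $n<l$ and $<_{n+1}$ is well-founded on $\mathcal M_{n+1}$, then $\mathcal A_n=\mathcal M_n$.} We first prove by $<_{n+1}$-induction that every $y\in\mathcal M_{n+1}\cap\mathcal M_n$ belongs to $\mathcal A_n$. For this we show, by a side induction on length, that every $x\in\mathcal M_n$ with $x<_ny$ belongs to $\mathcal A_n$.

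Under (a), we have $x\le_nq$ for an $n$-section $q$ of $y$. Since $q\in\mathcal A_n$, also $x\in\mathcal A_n$. Under (b), all $n$-sections of $x$ are $<_ny$, so they belong to $\mathcal A_n$ by the side induction hypothesis. Thus $x\in\mathcal M_{n+1}$. As $x<_{n+1}y$, the main induction hypothesis gives $x\in\mathcal A_n$.

We have shown that a member of $\mathcal M_n$ belongs to $\mathcal A_n$ as soon as all its $n$-sections do. Induction on length now gives $\mathcal M_n=\mathcal A_n$.

\medskip
Applying Step 2 for $n=l-1,\dots,1$, we conclude that $<_1$ is well-founded on $\mathcal M_1$, the set of all formulas of rank at most $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:type}]
The lower bound was obtained from Lemma \ref{lem:lower}. By Lemma \ref{lem:cofinal}, the formulas $\R_l$ are cofinal, and every formula below $\R_l$ has rank at most $l$. Choose the formula with the least code in each equivalence class of formulas of rank at most $l$. This gives a primitive recursive well-ordering, whose type is less than $\psi_0(\Omega_\omega)$ by Proposition \ref{prop:upper}. So every proper initial segment of $\W/{\equiv^1_1}$ has type less than $\psi_0(\Omega_\omega)$.
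\end{proof}

Let $o(A)$ be the position of $A$ in $\W/{\equiv^1_1}$. In the hierarchy of \cite[Section 6]{PL26}, the theory in position $\alpha$ has proof-theoretic ordinal $\varepsilon_\alpha$. That relationship does not extend to $\beta$-model reflection.

\begin{corollary}\label{cor:gap}
For $A=\dm{3}{3}\top$, which denotes $\Pi^1_1\CA_0$, the ordinal $\varepsilon_{o(A)}$ is strictly smaller than the proof-theoretic ordinal of $A^*$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:type}, $o(A)<\psi_0(\Omega_\omega)$, and the latter ordinal is closed under $\alpha\mapsto\varepsilon_\alpha$.
\end{proof}

\section{Conclusion and Future Work}

The theories generated by syntactic, $\omega$-model and $\beta_k$-model reflection, together with projections and conservativity operators, form a single pre-well-ordered hierarchy that exhausts second-order arithmetic with dependent choice. Inclusion and conservativity within this hierarchy are completely axiomatized and efficiently decidable.

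Two questions remain open. First, Corollary \ref{cor:gap} shows that further operators are needed if positions in the hierarchy are to determine proof-theoretic ordinals as they do below $\mathsf{BI}$. A natural candidate is reflection relativized to a named $\beta$-model. One would need to extend the comparison of Section \ref{sec:comp} to such operators, and to prove reduction properties for them, perhaps starting from \cite{Suz26}. Second, our completeness theorem concerns closed formulas only. We do not know an arithmetically complete axiomatization of the sequents with variables.

\begin{thebibliography}{99}

\bibitem{ASY24} J.~P. Aguilera, Y.~Suzuki and K.~Yokoyama. On some subtheories of strong dependent choice. arXiv:2411.17415, 2024.

\bibitem{Bek04} L.~D. Beklemishev. Provability algebras and proof-theoretic ordinals, I. \emph{Annals of Pure and Applied Logic} 128, 2004.

\bibitem{Bek12} L.~D. Beklemishev. Calibrating provability logic: from modal logic to reflection calculus. \emph{Advances in Modal Logic} 9, 2012.

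\bibitem{Bek18} L.~D. Beklemishev. Reflection calculus and conservativity spectra. \emph{Russian Mathematical Surveys} 73, 2018.

\bibitem{Buc86} W.~Buchholz. A new system of proof-theoretic ordinal functions. \emph{Annals of Pure and Applied Logic} 32, 195--207, 1986.

\bibitem{BFPS81} W.~Buchholz, S.~Feferman, W.~Pohlers and W.~Sieg. \emph{Iterated Inductive Definitions and Subsystems of Analysis}. Lecture Notes in Mathematics 897, Springer, 1981.

\bibitem{Das12} E.~V. Dashkov. On the positive fragment of the polymodal provability logic GLP. \emph{Mathematical Notes} 91, 2012.

\bibitem{FD16} D.~Fern\'andez-Duque. Worms and spiders: reflection calculi and ordinal notation systems. arXiv:1605.08867, 2016.

\bibitem{Fri75} H.~Friedman. Some systems of second order arithmetic and their use. In \emph{Proceedings of the International Congress of Mathematicians (Vancouver, 1974)}, vol.~1, 1975.

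\bibitem{MM11} A.~Marcone and A.~Montalb\'an. The Veblen functions for computability theorists. \emph{Journal of Symbolic Logic} 76, 2011.

\bibitem{PL26} F.~Pakhomov and V.~Lazar. A reflection calculus for bar induction and the linearity of consistency strength ordering. arXiv:2610.20115, 2026.

\bibitem{PW21} F.~Pakhomov and J.~Walsh. Reflection ranks and ordinal analysis. \emph{Journal of Symbolic Logic} 86, 2021.

\bibitem{PW23} F.~Pakhomov and J.~Walsh. Reducing $\omega$-model reflection to iterated syntactic reflection. \emph{Journal of Mathematical Logic} 23, 2023.

\bibitem{Pro17} D.~Probst. \emph{A modular ordinal analysis of metapredicative subsystems of second order arithmetic}. Habilitationsschrift, Universit\"at Bern, 2017.

\bibitem{Rat99} M.~Rathjen. The realm of ordinal analysis. In \emph{Sets and Proofs}, Cambridge University Press, 1999.

\bibitem{Sim09} S.~G. Simpson. \emph{Subsystems of Second Order Arithmetic}. Second edition, Cambridge University Press, 2009.

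\bibitem{Suz26} Y.~Suzuki. Dependent choice and iterated $\beta_n$-model reflection. arXiv:2610.36982, 2026.

\bibitem{Tak57} G.~Takeuti. Ordinal diagrams. \emph{Journal of the Mathematical Society of Japan} 9, 1957.

\bibitem{Wal21} J.~Walsh. On the hierarchy of natural theories. arXiv:2106.05794, 2021.

\end{thebibliography}
\end{document}
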